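\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Dir}{Dir}

\title{Four geodesic rays and anomalous exponents:\\
a short proof for the Brito--Hoffman model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brito and Hoffman introduced ergodic models of planar first passage percolation
with exactly four geodesic rays from the origin. They also found the directions
of these rays and the variance and wandering exponents. We give a short
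elementary proof of all these results, for the same measures and the full range
of the parameter. The structure of geodesics follows from a single comparison
with an L-shaped path. The four rays are constructed explicitly, without
Busemann functions or any general existence theorem.
\end{abstract}

\section{Introduction}

Much of the work on planar first passage percolation concerns three objects.
For independent, continuous passage times, the predictions are as follows.
\begin{enumerate}
\item \textbf{The limiting shape} is strictly convex, with a differentiable
boundary. (For exponential weights, see the recent preprint \cite{OAI}.)
\item \textbf{The geodesic rays} from the origin are infinite in number, and
each has a direction.
\item \textbf{The exponents} $\chi$ and $\xi$, which govern the variance of
passage times and the wandering of geodesics, obey $\chi=2\xi-1$.
\end{enumerate}
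Brito and Hoffman \cite{BH} constructed ergodic measures $\nu_\alpha$,
$0<\alpha<1/5$, for which all three predictions fail. Their model consists of
nested square grids, each faster than the one before. We reprove their three
theorems, with the following simplifications.
\begin{enumerate}
\item A ray must visit a corner of every grid square around the origin. In
\cite{BH} this comes from successive case analyses of geodesics in squares, in
long rectangles, and between distant grid vertices. Here it takes two
applications of one inequality (Lemma~\ref{lem:L}).
\item The existence of four rays is obtained in \cite{BH} from a theorem of
Hoffman \cite{H08}, and the rays are placed in the four quadrants using results
of Damron and Hanson \cite{DH}. Both inputs rest on Busemann functions. We use
neither: each ray is an increasing union of explicit finite geodesics.
\item The same inequality gives linear wandering away from the axes, with no
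second scale and no decomposition of the path. Along the axes, both exponents
are read off from one chain of deterministic bounds.
\end{enumerate}

Several ideas below are taken from \cite{BH}, which contains the only earlier
proof we know. These are the count of rays by corners, the staircase path of
Lemma~\ref{lem:stairs} (used there to bound the variance), the use of digits in
Lemma~\ref{lem:dense}, the observation that a thin cylinder holds few grid
edges, and the comparison of horizontal lines in Section~\ref{sec:axis}. No
result of \cite{BH} is assumed.

Networks of fast roads have a longer history. H\"aggstr\"om and Meester
\cite{HM} used them to prescribe the limiting shape, and Alexander and Berger
\cite{AB} to study rays toward its corners. Aldous \cite{Ald} analyzed optimal
routes in a binary hierarchy of nested grids, which is close to the present
model except that the cost per edge tends to zero along the hierarchy. Marivain
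\cite{Mar} computed wandering exponents along an axis when whole lines receive
independent weights, by balancing the cost of reaching a fast line against the
gain from using it.

\section{Background and notation}

We write $z=(x(z),y(z))$ for a vertex of $\Z^2$ and $|z|$ for its $\ell_1$ norm.
Distances are in this norm unless we say otherwise. The closed quadrants are
$Q_1,\dots,Q_4$, in the usual order.

Each nearest neighbor edge $e$ has a passage time $t_e$, which in this paper
lies in $[1,3]$. The time of a path is the sum of the times of its edges,
$T(u,v)$ is the least time of a path from $u$ to $v$, and a minimizing path is a
\emph{geodesic}. Our geodesics will be unique, and we denote them by
$\gamma(u,v)$. Since $t_e\ge1$, counting edges shows that
\begin{equation}\label{eq:detour}
T(u,v)\ge |u-v|+2d
\end{equation}
whenever $\gamma(u,v)$ has a vertex at distance $d$ from the axis-parallel
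rectangle spanned by $u$ and $v$.

A \emph{geodesic ray} is a one-sided infinite path all of whose finite subpaths
are geodesics, and $\mathcal T_0$ is the set of geodesic rays from $\0$. By
uniqueness of geodesics, two rays in $\mathcal T_0$ with infinitely many common
vertices are equal. The \emph{limiting shape} is the limit of the rescaled balls
$R^{-1}\{z:T(\0,z)<R\}$. It is the unit $\ell_1$-ball if $T(\0,z)/|z|\to1$ as
$|z|\to\infty$.

\section{Statement of results}

Fix $0<\alpha<1/5$. All statements refer to the measure $\nu_\alpha$ defined in
Section~\ref{sec:model}, and the three theorems are due to Brito and Hoffman
\cite{BH}.

Hoffman \cite{H08} showed that a broad class of ergodic models has at least four
rays. The first theorem says that this number cannot be increased.

\begin{theorem}\label{thm:four}
Almost surely $|\mathcal T_0|=4$, and any two of the four rays have only
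finitely many edges in common.
\end{theorem}

For a ray $\gamma=(z_0,z_1,\dots)$, let $\Dir(\gamma)\subset S^1$ be the set of
limit points of $z_n/\|z_n\|_2$. Damron and Hanson \cite{DH} associate rays to
linear functionals tangent to the limiting shape at points of
differentiability. Here the shape is the $\ell_1$-ball
(Corollary~\ref{cor:shape}), so these functionals are $\rho(x,y)=\pm x\pm y$.
Their contact sets $D_\rho=\{u\in S^1:\rho(u)=|u|\}$ are the four arcs
$S^1\cap Q_i$.

\begin{theorem}\label{thm:dir}
Almost surely, for each functional $\rho$ tangent to the $\ell_1$-ball, exactly
one $\gamma\in\mathcal T_0$ has $\Dir(\gamma)=D_\rho$.
\end{theorem}

The last theorem concerns finite geodesics. By symmetry it is enough to consider
the endpoints $x_n=(n,\lfloor\lambda n\rfloor)$ with $0\le\lambda\le1$. We say
that the \emph{variance exponent} is $\chi$ if, for some constant $K$ and all
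large $n$,
\[
K^{-1}n^{2\chi}\le \Var T(\0,x_n)\le Kn^{2\chi}.
\]
Let $W_n$ be the largest Euclidean distance from a vertex of $\gamma(\0,x_n)$ to
the line through $\0$ and $x_n$. As in \cite{NP,BH}, the \emph{wandering
exponent} is
\[
\xi=\inf\{s>0:\ \liminf_n\P(W_n\le n^s)>0\}.
\]

\begin{theorem}\label{thm:exp}
If $0<\lambda\le1$ then $\chi=0$ and $\xi=1$. If $\lambda=0$ then
\[
\chi=\xi=\beta:=\frac{\log5}{\log5-\log\alpha}.
\]
In particular, $\chi\ne2\xi-1$ in every direction.
\end{theorem}

\begin{remark}
The proof gives a constant $K$ independent of $\lambda$. It also shows that
$\P(n^{\xi-\epsilon}<W_n\le n^{\xi+\epsilon})\to1$ for each $\epsilon>0$.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:model} describes the model. Theorems~\ref{thm:four} and
\ref{thm:dir} are proved in Sections~\ref{sec:finite} and \ref{sec:dir}. The two
cases of Theorem~\ref{thm:exp} occupy Sections~\ref{sec:off} and \ref{sec:axis}.

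\section{The measures $\nu_\alpha$}\label{sec:model}

Let $\omega_1,\omega_2$ be independent uniform $5$-adic integers. That is,
$\omega_i=\sum_{j\ge0}\omega_i(j)5^j$, with all digits independent and uniform
on $\{0,\dots,4\}$.

\begin{definition}
For $k\ge0$, the \emph{$k$-lines} are the vertical lines $x=p$ with
$p\equiv\omega_1\pmod{5^k}$ and the horizontal lines $y=q$ with
$q\equiv\omega_2\pmod{5^k}$. Their union is the \emph{$k$-grid}. A vertex on
both a vertical and a horizontal $k$-line is a \emph{$k$-crossing}. The
\emph{level} of a lattice line is the largest $k$ for which it is a $k$-line.
\end{definition}

The $k$-grid has mesh $5^k$ and contains the $(k+1)$-grid. Almost surely every
line has finite level, so the distance from $\0$ to the $k$-grid tends to
infinity with $k$.

Let $k(e)$ be the level of the line containing $e$. Independently of
$\omega=(\omega_1,\omega_2)$, take i.i.d.\ variables $U_e$ uniform on
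$[0,(1-\alpha)/1000]$. Then $\nu_\alpha$ is the law of the passage times
\[
t_e=1+a\,\alpha^{k(e)}(1+U_e).
\]
The definition in \cite{BH} gives $a=1$ or $a=\alpha$, according to whether
digits are numbered from $0$ or from $1$. We allow any fixed $a\in(0,1]$.

Put $\delta_k=2a\alpha^k$. An edge off the $k$-grid has
$t_e\ge1+a\alpha^{k-1}$, so $\alpha<1/5$ gives
\begin{equation}\label{eq:gap}
t_e\le1+\delta_k\ \text{ on the $k$-grid},\qquad
t_e\ge1+2\delta_k\ \text{ off the $k$-grid},
\end{equation}
and also
\begin{equation}\label{eq:A}
A:=\sum_{k\ge0}2\cdot5^{k+1}\delta_k<\infty.
\end{equation}
Given $\omega$, the $t_e$ are independent with continuous laws, so almost surely
all geodesics are unique. We work on the event that this holds and that all
levels are finite.

\begin{remark}
The measure $\nu_\alpha$ has the symmetries of $\Z^2$, since translating,
negating or exchanging the $\omega_i$ preserves their joint law. It is also
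ergodic. Indeed, translations act ergodically on $\omega$ because $\Z$ is dense
in the $5$-adic integers, their action on $(U_e)$ is mixing, and the product of
an ergodic and a mixing action is ergodic. The proofs below do not use
ergodicity.
\end{remark}

\section{Finite geodesics and corners}\label{sec:finite}

This section is deterministic. We begin with the basic comparison.

\begin{lemma}\label{lem:L}
Let $u$ lie on a vertical $k$-line and $v$ on a horizontal $k$-line. Then
$T(u,v)\le(1+\delta_k)|u-v|$, and at most $|u-v|/2$ edges of $\gamma(u,v)$ are
off the $k$-grid.
\end{lemma}

\begin{proof}
The two lines contain an L-shaped path from $u$ to $v$ with $|u-v|$ edges. If
$\gamma(u,v)$ has $s$ edges off the $k$-grid, then \eqref{eq:gap} gives
\[
|u-v|+2\delta_ks\le T(u,v)\le(1+\delta_k)|u-v|.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:shape}
$T(\0,z)/|z|\to1$ as $|z|\to\infty$.
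\end{corollary}

\begin{proof}
Move $\0$ to a vertical $k$-line and $z$ to a horizontal one, in at most $5^k$
steps each. Lemma~\ref{lem:L} then gives
$|z|\le T(\0,z)\le(1+\delta_k)|z|+12\cdot5^k$ for every $k$.
\end{proof}

\begin{definition}
Let $v_i^k(z)$ be the $k$-crossing in $z+Q_i$ nearest to $z$, and write
$v_i^k=v_i^k(\0)$. If $\0$ is off the $k$-grid, then $v_1^k,\dots,v_4^k$ are the
corners of the square $\V_k$ of that grid which surrounds $\0$.
\end{definition}

\begin{lemma}\label{lem:corner}
Suppose that $\0$ is off the $k$-grid.
\begin{itemize}
\item[(i)] A geodesic from $\0$ that meets both a vertical and a horizontal
$k$-line visits a corner of $\V_k$.
\item[(ii)] Every ray in $\mathcal T_0$ visits a corner of $\V_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u$ be the first vertex of the geodesic on a vertical $k$-line, and $v$
the first on a horizontal $k$-line. Each of these two lines contains a side of
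$\V_k$. So it suffices to show that $v$ lies on the vertical line $L$ through
$u$. This is clear if $u=v$. Otherwise, exchanging the axes if necessary, we may
assume that $u$ comes first.

Before $v$, the geodesic stays strictly between two consecutive horizontal
$k$-lines. Hence $|y(u)-y(v)|<5^k$, and all horizontal edges of $\gamma(u,v)$
are off the $k$-grid. If there are $h$ of them, Lemma~\ref{lem:L} gives
\[
2h\le|u-v|<h+5^k.
\]
Thus $h<5^k$, and $\gamma(u,v)$ meets no vertical $k$-line other than $L$. Let
$w$ be its last vertex on $L$. Every edge of $\gamma(w,v)$ is then off the
$k$-grid, so Lemma~\ref{lem:L} gives $|w-v|\le|w-v|/2$. Hence $v=w\in L$.

(ii) Suppose that a ray meets no horizontal $k$-line. Then its horizontal edges
are off the $k$-grid, and its vertices $z$ satisfy $|y(z)|<5^k$. Therefore
$T(\0,z)\ge(1+2\delta_k)(|z|-5^k)$ along the ray, contradicting
Corollary~\ref{cor:shape}. In the same way the ray meets a vertical $k$-line,
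and (i) applies.
\end{proof}

The next lemma will decide which corner is visited.

\begin{lemma}\label{lem:stairs}
For all $z$, $i$ and $k$ we have $T(z,v_i^k(z))\le|v_i^k(z)-z|+A$.
\end{lemma}

\begin{proof}
Put $z_j=v_i^j(z)$, so that $z_0=z$. Since the grids are nested, each coordinate
of $z_j$ is monotone in $j$. Hence $\sum_{j<k}|z_{j+1}-z_j|=|z_k-z|$ and
$|z_{j+1}-z_j|\le2\cdot5^{j+1}$. Both $z_j$ and $z_{j+1}$ are $j$-crossings, so
Lemma~\ref{lem:L} gives
\[
T(z_j,z_{j+1})\le|z_{j+1}-z_j|+2\cdot5^{j+1}\delta_j.
\]
Sum over $j<k$ and use \eqref{eq:A}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

By Lemma~\ref{lem:stairs} and \eqref{eq:detour}, the geodesic $\gamma(\0,v_i^k)$
stays within distance $A/2$ of $Q_i$. Choose $k_0$ so that the $k_0$-grid is at
distance more than $A$ from $\0$, and let $k_0\le j\le k$. Since $v_i^k$ is a
$j$-crossing, $\gamma(\0,v_i^k)$ visits a corner of $\V_j$ by
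Lemma~\ref{lem:corner}(i). That corner is $v_i^j$, because the other three are
at distance more than $A$ from $Q_i$. So $\gamma(\0,v_i^j)$ is an initial
segment of $\gamma(\0,v_i^k)$. As $|v_i^k|\to\infty$, the union
\[
\gamma_i=\bigcup_{k\ge k_0}\gamma(\0,v_i^k)
\]
is a geodesic ray, and it stays within distance $A/2$ of $Q_i$. The only corner
of $\V_{k_0}$ on $\gamma_i$ is $v_i^{k_0}$. Hence $\gamma_1,\dots,\gamma_4$ are
different, and so any two of them share only finitely many vertices.

Now let $\gamma\in\mathcal T_0$. By Lemma~\ref{lem:corner}(ii) there is an $i$
such that $v_i^k\in\gamma$ for infinitely many $k$. Then $\gamma$ shares
infinitely many vertices with $\gamma_i$, so $\gamma=\gamma_i$. \qed

\section{Directions of the four rays}\label{sec:dir}

The ray $\gamma_i$ passes through the corners $v_i^k$, so we only need to locate
these.

\begin{lemma}\label{lem:dense}
Almost surely, every point of $[0,1]^2$ is a limit point of the sequence
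$5^{-k}v_1^k$.
\end{lemma}

\begin{proof}
We have $v_1^k=(\omega_1\bmod5^k,\ \omega_2\bmod5^k)$. Fix $m\ge1$ and divide
$[0,1)^2$ into $25^m$ half-open squares of side $5^{-m}$. The square containing
$5^{-k}v_1^k$ is encoded by the digits of $\omega_1,\omega_2$ in positions
$k-m,\dots,k-1$. For $k=m,2m,3m,\dots$ these squares are therefore independent
and uniform. So almost surely, for every $m$, each square occurs infinitely
often.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dir}}

The ray $\gamma_1$ stays within a bounded distance of $Q_1$, so
$\Dir(\gamma_1)\subset S^1\cap Q_1$. It contains $v_1^k$ for all large $k$, so
Lemma~\ref{lem:dense} gives the reverse inclusion. By symmetry, almost surely
$\Dir(\gamma_i)=S^1\cap Q_i$ for each $i$. By Theorem~\ref{thm:four} there are
no other rays. \qed

\section{Exponents away from the axes}\label{sec:off}

Our lower bounds on variances use the following fact, valid for $d>0$:
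\begin{equation}\label{eq:var}
\Var X\ge d^2\,\P(X\le s)\,\P(X\ge s+d).
\end{equation}
It follows from $\Var X=\frac12\mathbb E(X-X')^2$, where $X'$ is an independent
copy of $X$.

In this section $0<\lambda\le1$ is fixed and $n$ is large. Put
$m=\lfloor\lambda n\rfloor\ge\lambda n/2$ and choose $k$ with
$5^k\le m/4<5^{k+1}$. Then
\begin{equation}\label{eq:scale}
n\le40\cdot5^k/\lambda.
\end{equation}

\begin{lemma}\label{lem:varoff}
There is $c>0$, independent of $\lambda$, such that
$c\le\Var T(\0,x_n)\le(2A+1)^2$ for all large $n$.
\end{lemma}

\begin{proof}
Both coordinates are nondecreasing along the sequence
$\0,\,v_1^k(\0),\,v_3^k(x_n),\,x_n$. Apply Lemma~\ref{lem:stairs} to the two
outer steps and Lemma~\ref{lem:L} to the middle one. This gives
\[
|x_n|\le T(\0,x_n)\le|x_n|+2A+2n\delta_k.
\]
By \eqref{eq:A} and \eqref{eq:scale} we have $n\delta_k\to0$, and the upper
bound follows.

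For the lower bound, condition on $\omega$ and on the weights of all edges not
incident to $\0$. With probability $16/25$ both axes have level $0$. In that
case the four remaining weights are independent and uniform on an interval of
length $\eta=a(1-\alpha)/1000$. Every self-avoiding path from $\0$ to $x_n$ uses
exactly one of these four edges. So $T(\0,x_n)$ is larger by at least $\eta/3$
when all four weights are in the top third of the interval than when all are in
the bottom third. By \eqref{eq:var} the conditional variance is then at least
$3^{-10}\eta^2$. Hence $\Var T(\0,x_n)\ge\frac{16}{25}3^{-10}\eta^2$.
\end{proof}

\subsection{Wandering}

\begin{proposition}\label{prop:wander}
There is $c=c(\lambda)>0$ such that $cn\le W_n\le6n$ almost surely for all large
$n$.
\end{proposition}

\begin{proof}
The geodesic $\gamma=\gamma(\0,x_n)$ has at most $3|x_n|\le6n$ edges, which
gives the upper bound. Let $\Delta$ be the maximum of $|x-ny/m|$ over the
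vertices $(x,y)$ of $\gamma$. Then
$W_n=m\Delta/\sqrt{n^2+m^2}\ge\lambda\Delta/4$. We count the edges of $\gamma$
on the $k$-grid in two ways.

Since $5^k\le m/4$, there is a vertex $u\in\gamma$ on a vertical $k$-line with
$x(u)\le n/4$, and a vertex $v\in\gamma$ on a horizontal $k$-line with
$y(v)\ge3m/4$. Then $x(v)\ge3n/4-\Delta$. By Lemma~\ref{lem:L}, at least
$|u-v|/2\ge n/4-\Delta/2$ edges of $\gamma$ are on the $k$-grid.

On the other hand $\gamma\subset[-6n,6n]^2$, so by \eqref{eq:scale} it meets at
most $M=1000/\lambda$ of the $k$-lines. Each of them carries at most $2\Delta$
edges of $\gamma$, by the definition of $\Delta$ and because $m\le n$. Hence
$n/4-\Delta/2\le2M\Delta$, that is, $\Delta\ge n/(8M+2)$.
\end{proof}

\section{Exponents along the axes}\label{sec:axis}

Now $x_n=(n,0)$. Put $D_n=T(\0,x_n)-n$, and let $d_k\le5^k/2$ be the distance
from $\0$ to the nearest horizontal $k$-line. Since $\omega_2\bmod5^k$ is
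uniform,
\begin{equation}\label{eq:dk}
t\,5^{-k}\le\P(d_k\le t)\le(2t+1)\,5^{-k}\qquad(0\le t\le5^k).
\end{equation}
The path that goes vertically to that line, follows it for $n$ steps and returns
to the axis shows that
\begin{equation}\label{eq:up}
D_n\le6d_k+n\delta_k\qquad\text{for every }k.
\end{equation}
To balance the two terms, choose $j$ with $5^j\le n^\beta<5^{j+1}$ and put
$N=5^j$. As $(5/\alpha)^\beta=5$, we have
$(5/\alpha)^j\le n<(5/\alpha)^{j+1}$, and therefore
\begin{equation}\label{eq:balance}
2aN\le n\delta_j\le10N/\alpha.
\end{equation}

\begin{lemma}\label{lem:chain}
There are constants $C$ and $r$ such that, for all large $n$, almost surely
\[
2d_{j-r}\le2W_n\le D_n\le CN.
\]
\end{lemma}

\begin{proof}
The middle inequality follows from \eqref{eq:detour}. The last one, with
$C=3+10/\alpha$, follows from \eqref{eq:up} with $k=j$. Fix an integer $r\ge0$
with $4a\alpha^{-r}>C$. If $W_n<d_{j-r}$, then all horizontal edges of
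$\gamma(\0,x_n)$ are off the $(j-r)$-grid. By \eqref{eq:gap} and
\eqref{eq:balance} this forces $D_n\ge2n\delta_{j-r}\ge4a\alpha^{-r}N>CN$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:varaxis}
There is $K$ such that $K^{-1}n^{2\beta}\le\Var D_n\le Kn^{2\beta}$ for all
large $n$.
\end{lemma}

\begin{proof}
Recall that $n^\beta/5<N\le n^\beta$. The upper bound holds because
$0\le D_n\le CN$. For the lower bound let $c=5^{-r-1}$. Once $j>r$,
Lemma~\ref{lem:chain} and \eqref{eq:dk} give
\[
\P(D_n\ge2cN)\ge\P(d_{j-r}>5^{j-r-1})\ge2/5.
\]
Fix an integer $s\ge0$ with $10\alpha^{s-1}\le c/2$, so that
$n\delta_{j+s}\le cN/2$ by \eqref{eq:balance}. Then \eqref{eq:up} and
\eqref{eq:dk} give
\[
\P(D_n\le cN)\ge\P(d_{j+s}\le cN/12)\ge c\,5^{-s}/12.
\]
Now apply \eqref{eq:var} with $d=cN$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}

For $\lambda>0$, Lemma~\ref{lem:varoff} gives $\chi=0$ and
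Proposition~\ref{prop:wander} gives $\xi=1$. For $\lambda=0$,
Lemma~\ref{lem:varaxis} gives $\chi=\beta$. Lemma~\ref{lem:chain} shows that
$W_n\le Cn^\beta$. Together with \eqref{eq:dk}, it also shows that for each
$\epsilon>0$
\[
\P(W_n\le n^{\beta-\epsilon})\le(2n^{\beta-\epsilon}+1)\,5^r/N\longrightarrow0.
\]
Hence $\xi=\beta$. Finally, $\chi-(2\xi-1)$ equals $-1$ in the first case and
$1-\beta>0$ in the second. \qed

\end{document}
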